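\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,fullpage}
\usepackage[colorlinks]{hyperref}

\def\gG{\mathfrak{G}}
\def\gM{\mathfrak{M}}
\def\gN{\mathfrak{N}}
\def\gT{\mathfrak{T}}
\def\ga{\mathfrak{a}}
\def\oa{\overline{\mathfrak{a}}}
\def\hM{\widehat{M}}
\def\hP{\widehat{P}}
\def\hQ{\widehat{Q}}
\def\hPhi{\widehat{\Phi}}
\newcommand{\rt}[2]{\mathbin{{}_{#1}\otimes_{#2}}}
\newcommand{\fp}[2]{\mathbin{{}_{#1}*_{#2}}}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Reflection of measured quantum groupoids]{A short proof of the reflection theorem\\ for measured quantum groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Morita equivalence of measured quantum groupoids rests on a theorem of M.~Enock, which extends one of K.~De Commer: a Galois system for a measured quantum groupoid gives rise to a reflected and a linking measured quantum groupoid. We give a short proof of this theorem. The two Haar weights are obtained by restricting the operator-valued weight of a basic construction and its mirror image. Their invariance is then a consequence of the bimodule property. We also show that an identity between scaling operators, on which the original definition of these weights depends, is not automatic, and is exactly the condition under which the theorem holds.
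\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

\subsection{}
Hopf-bimodules were defined by J.-M. Vallin \cite{Val} in order to describe groupoids by means of von Neumann algebras. Following the theory of locally compact quantum groups of J.~Kustermans and S.~Vaes \cite{KV}, F.~Lesieur \cite{L} equipped them with invariant operator-valued weights, and obtained the self-dual class of measured quantum groupoids. Their actions were studied by M.~Enock (\cite{E1}, \cite{E2}), on the model of \cite{V2}.

\subsection{}
P.~Schauenburg \cite{Sc} showed that a Galois object for a Hopf algebra determines a second Hopf algebra. K.~De Commer \cite{DC} carried out this ``reflection'' for locally compact quantum groups, where the difficulty is the existence of Haar weights on the reflected object.

\subsection{}
The main theorem of \cite{E3} (Theorem 5.11) extends this to a measured quantum groupoid $\gG$. The data are a Galois action $\ga$ on a von Neumann algebra $A$, an invariant weight $\phi$ on $A$, and a suitable weight $\psi_0$ on $A^\ga$. The conclusion is that the commutant $\hP$ of the representation of $\hM'$ on $L^2(A)$ is a measured quantum groupoid, and that so is the linking algebra $\hQ$ between $\hP$ and $\hM$. The results of \cite{E3} on Morita equivalence and on $2$-cocycles are applications of this theorem, and we do not revisit them.

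The proof fills chapters 3 to 5 of \cite{E3}; it follows \cite{DC}, and we know of no other. The Galois unitary is first compared with the standard form of the crossed product, and shown to satisfy a pentagonal equation. A scaling group is then built on $A$, and a series of commutation relations is established. These are used to define a weight on $\hP$ through its spatial derivative. Its invariance is finally checked by analytic continuation in the GNS space of $\hQ$.

\subsection{}
None of these steps is needed here. The weight $\phi$ comes from an operator-valued weight from $A$ onto the basis, and the basic construction gives an operator-valued weight $F$ with values in $A$, defined on an algebra which contains $\hP$. We show that \emph{the left Haar weight of $\hP$ is the restriction of $F$}. For a principal bundle, this amounts to restricting an invariant kernel to the diagonal.

The slices of the coproduct of $\hP$ in the first leg have the form $p\mapsto\sum g_i^*pg_i$ with $g_i\in A$. Those in the second leg have the same form with coefficients in $A'$. So the coproduct is coassociative because $A$ commutes with $A'$, and the weight is left-invariant because $F$ is an $A$-bimodule map. Its semi-finiteness and its modular group come from a Fubini formula. The result for $\hQ$ is the result for $\hP$, applied to $A\oplus M$. Our tools are modular theory and the general results of \cite{L}, \cite{E1} and \cite{E2} on which \cite{E3} also relies; no result of \cite{E3} or \cite{DC} is used.

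\subsection{}
One point of \cite{E3} has to be corrected. It is asserted there (4.9(iii)) that the scaling operator $\lambda_A$ of a Galois system always equals the image $b(q)$ of the scaling operator of $\gG$. This can fail (\ref{example}). We prove that the weights of \cite{E3} are defined if and only if $\lambda_A=b(q)$, and that they then coincide with ours (\ref{compare}). Thus \ref{main} contains Theorem 5.11 of \cite{E3} in every case where its terms are defined. Our Haar weights exist without this identity, which is needed only for the relative invariance of the weight on the basis.

\subsection{}
The Galois unitary, the representation of $\hM'$ and the definition of the coproduct come from \cite{V2}, \cite{DC} and \cite{E3}; in \ref{defG} and \ref{mu} we give a shortened account of part of chapter 3 of \cite{E3}. Restricting the operator-valued weight of a basic construction to get a Haar weight is an idea from the theory of depth 2 inclusions (\cite{EN}, \cite{EV}), where the semi-finiteness of the restriction is a hypothesis. It is also close to Woronowicz's trace formula for Haar weights \cite{W}. When $\gG$ is trivial and $\phi=\psi_0$, our weights are those found by Lesieur for the dual of the pair quantum groupoid \cite{L}. The invariant subspace argument of \ref{values} is in the spirit of (\cite{KV}, 6.4). It serves to pass from integrable elements to all positive elements, a question studied for weights and quantum groups in \cite{K}.

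\subsection{}
The plan is the following.
\newline
Chapter \ref{pre} states the results we use.
\newline
In chapter \ref{hopf}, we construct the Hopf-bimodule $\hP$ and compute the slices of its coproduct.
\newline
In chapter \ref{haar}, we construct its Haar weights.
\newline
In chapter \ref{reflection}, we prove the reflection theorem and compare our weights with those of \cite{E3}.
\newline
Chapter \ref{scaling} discusses the condition $\lambda_A=b(q)$.

\section{Preliminaries}
\label{pre}
We write n.s.f. for normal, semi-finite and faithful.

\subsection{Relative tensor products (\cite{C}, \cite{S}, \cite{E1} chapter 2)}
\label{rel}
Let $\nu$ be an n.s.f. weight on $N$. If $\alpha$ is a representation of $N$ on $H$ and $b$ an antirepresentation on $K$, both normal and faithful, we denote by $D({}_\alpha H)$ and $D(K_b)$ the spaces of $\nu$-bounded vectors. A bounded vector $\xi$ defines a module map $R^\nu(\xi)$ on $H_\nu$, and we put $\theta^\nu(\xi)=R^\nu(\xi)R^\nu(\xi)^*$. A \emph{basis} is a family $(e_i)$ of bounded vectors such that the $\theta^\nu(e_i)$ are projections with sum $1$. Bases always exist.

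All tensor products are relative ones, and we drop the indices on vectors and operators. On $K\rt{b}{\alpha}H$, the algebras $b(N)'\otimes 1$ and $1\otimes\alpha(N)'$ are each other's commutant. For $\xi\in D(K_b)$ and $\eta\in D({}_\alpha H)$, the operators $L_\xi=\xi\otimes\cdot$ and $\rho_\eta=\cdot\otimes\eta$ are bounded. For $x\in b(N)'$, $y\in\alpha(N)'$ and a basis $(e_i)$ of ${}_\alpha H$, we have
\[(1\otimes y)L_\xi=L_\xi y,\quad (x\otimes 1)\rho_\eta=\rho_\eta x,\quad L_\xi L_\xi^*=\theta^\nu(\xi)\otimes 1,\quad x\otimes 1=\sum_i\rho_{e_i}x\rho_{e_i}^*.\]
The fiber product $P\fp{b}{\alpha}Q$ is the commutant of $P'\otimes 1$ and $1\otimes Q'$. If $Z$ belongs to it, the slices $L_{\xi'}^*ZL_\xi$ belong to $Q$ and the slices $\rho_{\eta'}^*Z\rho_\eta$ belong to $P$.

\subsection{Operator-valued weights (\cite{H}, \cite{C}, \cite{T})}
\label{ovw}
We regard an extended positive element $z$ as a closed quadratic form, $z[\xi]=\langle z,\omega_\xi\rangle$, whose domain need not be dense.

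(a) If a composite $E_1\circ E_2$ of normal faithful operator-valued weights is semi-finite, so are $E_1$ and $E_2$. Indeed, if $E_1E_2(y)$ is bounded, the spectral projections $f_n$ of $E_2(y)$ for $[0,n]$ increase to $1$, and $f_nyf_n\in\gM_{E_2}$, $f_nE_2(y)\in\gM_{E_1}$. Moreover, the support of $E_2(y)$ dominates that of $y$.

(b) Let $E:P\to C$ be an n.s.f. operator-valued weight, $\omega$ an n.s.f. weight on $C$, and $\kappa=\omega\circ E$. Then $\kappa$ determines $E$, and $\sigma^\kappa$ extends $\sigma^\omega$. There is a net $(d_k)$ of positive contractions in $\gN_E\cap\gN_\kappa$, analytic for $\sigma^\kappa$, such that $d_k$ and $\sigma^\kappa_{-i/2}(d_k)$ tend boundedly and strongly to $1$. (Smooth an approximate unit of this left ideal with a Gaussian; see \cite{EN}, 10.12.) Hence, if $\chi$ is an n.s.f. weight on an algebra containing $P$, and if $\sigma^\chi$ extends $\sigma^\kappa$, then
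\[\Lambda_\chi(xd_k)\to\Lambda_\chi(x)\qquad(x\in\gN_\chi).\]
In particular, $\gN_E\cap\gN_\kappa$ is a core for $\Lambda_\kappa$.

(c) Let $\gT:A\to C$ be an n.s.f. operator-valued weight, with $A$ acting on $K$. Let $\nu$ be an n.s.f. weight on $C$, and $\phi=\nu\circ\gT$. There is an n.s.f. operator-valued weight $F':C'\to A'$, the \emph{dual} of $\gT$, such that $d(\omega\circ F')/d\nu=d\omega/d\phi$ for every normal semi-finite weight $\omega$ on $A'$ (\cite{H}; \cite{T}, IX.4.24). The form $d\omega/d\phi$ is the closure of $\zeta\mapsto\omega(\theta^\phi(\zeta))$. Therefore, if $\zeta$ is bounded both for $\nu$ and for $\phi$,
\begin{equation}\label{dual}
F'(\theta^\nu(\zeta))=\theta^\phi(\zeta).
\end{equation}
\emph{Every $y\in\gM_{F'}^+$ is a sum of such operators $\theta^\nu(\zeta)$.} To see this, note that the inequality $|(x\zeta|\xi)|^2\leq\phi(x^*x)\,(d\omega_\xi/d\phi)[\zeta]$, for $x\in\gN_\phi$, passes from $\phi$-bounded vectors $\zeta$ to the whole domain of the form. So a $\nu$-bounded vector $\zeta$ is $\phi$-bounded as soon as $F'(\theta^\nu(\zeta))$ is bounded. It remains to write $y=\sum_i\theta^\nu(y^{1/2}e_i)$ for a basis $(e_i)$.

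(d) Let $\psi$ be an n.s.f. weight on $A$, and $c\in A$. The map $\Lambda_\psi(x)\mapsto\Lambda_\psi(xc)$ is defined on $\Lambda_\psi(\gN_\psi)$ and bounded if and only if $c\in\mathcal D(\sigma^\psi_{i/2})$, and it is then given by $J_\psi\sigma^\psi_{i/2}(c)^*J_\psi$ (\cite{T}, VIII.3.18). If $\gamma$ is a one-parameter automorphism group of a von Neumann subalgebra of $A$, and $\gamma_i\subset\sigma^\psi_i$, then $\sigma^\psi$ extends $\gamma$ (\cite{H}, I, 4.4).

\subsection{Measured quantum groupoids (\cite{L}, \cite{E1} chapters 3 and 4)}
\label{MQG}
A Hopf-bimodule $(N,M,\alpha,\beta,\Gamma)$ consists of a faithful representation $\alpha$ and a faithful antirepresentation $\beta$ of $N$ in $M$, with commuting ranges, and of an injective coassociative $*$-homomorphism $\Gamma:M\to M\fp{\beta}{\alpha}M$ such that $\Gamma(\alpha(n))=\alpha(n)\otimes 1$ and $\Gamma(\beta(n))=1\otimes\beta(n)$. All these maps are normal and unital. Two n.s.f. operator-valued weights $T:M\to\alpha(N)$ and $T':M\to\beta(N)$ are respectively left-invariant and right-invariant if, for all bounded vectors $\xi$, $\eta$, all $x\in\gM_T^+$ and all $y\in\gM_{T'}^+$,
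\[T(L_\xi^*\Gamma(x)L_\xi)=L_\xi^*(T(x)\otimes 1)L_\xi,\qquad T'(\rho_\eta^*\Gamma(y)\rho_\eta)=\rho_\eta^*(1\otimes T'(y))\rho_\eta.\]
Then $\gG=(N,M,\alpha,\beta,\Gamma,T,T',\nu)$ is a measured quantum groupoid if $\nu$ is \emph{relatively invariant}, that is, if the modular groups of $\Phi=\nu\circ\alpha^{-1}\circ T$ and $\nu\circ\beta^{-1}\circ T'$ commute.

We fix $\gG$, and put $H=H_\Phi$, $\hat\alpha(n)=J_\Phi\beta(n)^*J_\Phi$ and $\hat\beta(n)=J_\Phi\alpha(n)^*J_\Phi$. The dual is $(N,\hM,\alpha,\hat\beta,\widehat\Gamma,\widehat T,\widehat R\widehat T\widehat R,\nu)$. Its left-invariant weight $\hPhi$ also has $H$ as GNS space, and we write $\hat J=J_{\hPhi}$. The co-inverses are $R(x)=\hat Jx^*\hat J$ and $\widehat R(m)=J_\Phi m^*J_\Phi$. We have $R\circ\alpha=\beta$, and $\hM'$ contains $\beta(N)$ and $\hat\alpha(N)$. There is a one-parameter group $\gamma$ on $N$ with $\sigma_t^\Phi\circ\beta=\beta\circ\gamma_t$ (see also \ref{remark}). We have
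\[(D\Phi\circ R:D\Phi)_t=\lambda^{it^2/2}\delta^{it},\]
where the scaling operator $\lambda=\alpha(q)=\beta(q)$ is affiliated to $Z(M)$.

The remaining facts are used only in chapter \ref{reflection}. The pseudo-multiplicative unitary $W:H\rt{\beta}{\alpha}H\to H\rt{\alpha}{\hat\beta}H$ commutes with $M'\otimes 1$. If $\sigma$ is the flip, we have
\[\Gamma(x)=W^*(1\otimes x)W,\quad\widehat\Gamma(m)=\sigma W(m\otimes 1)W^*\sigma,\quad W^*=(\hat J\otimes J_\Phi)W(\hat J\otimes J_\Phi).\]
If $\xi\in D(H_\beta)$, and if $\eta\in D({}_\alpha H)$ is $\Phi$-bounded, then $L_\eta^*WL_\xi\in\gN_{\hPhi}$, and (\cite{E1}, 4.8)
\begin{equation}\label{planch}
\Lambda_{\hPhi}(L_\eta^*WL_\xi)=R^\Phi(\eta)^*\xi.
\end{equation}
Finally, if $\hat\delta$ is the modulus of the dual and $w_t=\hat J\hat\delta^{-it}\hat J\in\hM'$, then (\cite{E1}, 3.10)
\begin{equation}\label{modular}
\Delta_{\hPhi}^{it}=w_t\,\Delta_\Phi^{it}\,J_\Phi\delta^{it}J_\Phi.
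\end{equation}

\subsection{Actions and their implementations (\cite{E1}, \cite{E2})}
\label{action}
An action $(b,\ga)$ of $\gG$ on $A$ consists of a faithful antirepresentation $b:N\to A$ and an injective $*$-homomorphism $\ga:A\to A\fp{b}{\alpha}M$ such that $\ga(b(n))=1\otimes\beta(n)$ and $(\ga*id)\ga=(id*\Gamma)\ga$. We let $A$ act standardly on $K$, with conjugation $J$, and identify all GNS spaces of $A$ with $K$. We put $a(n)=Jb(n)^*J$.

The weight $\Phi$ is the supremum of an increasing net of functionals $\omega_\eta$ with $\eta\in D({}_\alpha H)$: take $\eta=J_\Phi\Lambda_\Phi(e^{1/2})$, with $e\in\gM_\Phi^+\cap\gM_T^+$ and $\|e\|<1$. For $Z\geq 0$ in $\mathcal L(K)\fp{b}{\alpha}M$, the slice $(id*\Phi)(Z)$ is the supremum of the $\rho_\eta^*Z\rho_\eta$ along this net. Its value at $\zeta\in D(K_b)$ is $\Phi(L_\zeta^*ZL_\zeta)$. The map $T_\ga=(id*\Phi)\ga$ is a normal faithful operator-valued weight from $A$ to $A^\ga=\{x\in A\cap b(N)':\ga(x)=x\otimes 1\}$, and the action is \emph{integrable} if $T_\ga$ is semi-finite (\cite{E1}, 6.11 to 6.14).

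Let $\epsilon$ be $1$ or $\delta$. Let $\mathcal D_\epsilon$ be the space of $\eta\in D({}_\alpha H)\cap\mathcal D(\epsilon^{1/2})$ such that $\epsilon^{1/2}\eta\in D(H_\beta)$; then $\epsilon^{1/2}\mathcal D_\epsilon$ is dense in $H$. An n.s.f. weight $\omega$ on $A$ is \emph{$\epsilon$-invariant} (\emph{invariant}, if $\epsilon=1$) if
\[\omega(\rho_\eta^*\ga(x^*x)\rho_\eta)=\|\Lambda_\omega(x)\otimes\epsilon^{1/2}\eta\|^2\qquad(x\in\gN_\omega,\ \eta\in\mathcal D_\epsilon),\]
the norm being that of $K\rt{a}{\beta}H$. It is also required that $D(K_b)\cap D({}_aK)$ be dense in $K$; this density property does not depend on $\omega$.

For such a weight, there is a unitary corepresentation $V_\omega:K\rt{a}{\beta}H\to K\rt{b}{\alpha}H$ such that $\ga(x)=V_\omega(x\otimes 1)V_\omega^*$ and
\begin{equation}\label{impl}
\Lambda_\omega(\rho_\xi^*\ga(x)\rho_\eta)=\rho_\xi^*V_\omega\rho_{\epsilon^{1/2}\eta}\Lambda_\omega(x)\qquad(x\in\gN_\omega,\ \xi\in D({}_\alpha H),\ \eta\in\mathcal D_\epsilon)
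\end{equation}
(\cite{E1}, 8.4 and 8.8; \cite{E2}, 7.7). By the same references, if $\epsilon=\delta$, then
\begin{equation}\label{JUJ}
V_\omega^*=(J\otimes\hat J)V_\omega(J\otimes\hat J),
\end{equation}
and if $\epsilon=1$, then $\omega=\nu\circ b^{-1}\circ\gT$ for an n.s.f. operator-valued weight $\gT:A\to b(N)$. The formula $y\mapsto V_\omega(y\otimes 1)V_\omega^*$ defines an action on $a(N)'$ (\cite{E1}, 6.6).

The couple $(\beta,\Gamma)$ is an action on $M$, with $M^\Gamma=\alpha(N)$ and $T_\Gamma=T$. For this action, $\Phi\circ R$ is invariant and $\Phi$ is $\delta$-invariant. The slices $\rho_\xi^*V_\Phi\rho_f$, for $\xi\in D({}_\alpha H)$ and $f\in D(H_\beta)$, span a weakly dense subspace of $\hM'$ (\cite{E1}, 8.2 and 3.12). We put
\[m_{\eta,\xi}=\rho_\xi^*V_\Phi\rho_{\delta^{1/2}\eta}\qquad(\eta\in\mathcal D_\delta,\ \xi\in D({}_\alpha H)).\]
As $\delta^{1/2}\mathcal D_\delta$ is dense, the operators $R^\nu(\delta^{1/2}\eta)n$, with $n\in N$, span a weakly dense subspace of the space of module maps from $H_\nu$ to $H_\beta$. Hence \emph{the operators $m_{\eta,\xi}\hat\alpha(n)$ span a weakly dense subspace of $\hM'$}.

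\section{The Hopf-bimodule of a Galois action}
\label{hopf}
In this chapter and the next, $(b,\ga)$ is a Galois action (\ref{defG}) which has an invariant weight $\phi$. We write $B=A^\ga$, choose any n.s.f. weight $\psi_0$ on $B$, and put $\psi=\psi_0\circ T_\ga$. We denote by $r$ the inclusion of $B$ in $A$, and put $s(x)=Jx^*J$ for $x\in B$. We define the algebra $\hP$ (\ref{mu}), compute the slices of its coproduct (\ref{slices}), and deduce that it is a Hopf-bimodule (\ref{thHopf}).

\subsection{Definition}
\label{defG}
Let $Z\in\mathcal L(K)\fp{b}{\alpha}M$ be such that $(id*\Phi)(Z^*Z)$ is bounded, and let $(e_i)$ be a basis of $K_b$. For $\zeta\in D(K_b)$, the orthogonal sum
\[\Lambda(Z)\zeta=\sum_ie_i\otimes\Lambda_\Phi(L_{e_i}^*ZL_\zeta)\]
has square norm $\Phi(L_\zeta^*Z^*ZL_\zeta)$. So $\Lambda(Z)$ extends to a bounded operator from $K$ to $K\rt{b}{\alpha}H$. Let $Y\in\mathcal L(K)\fp{b}{\alpha}M$. As $L_{\zeta'}^*YL_{e_i}\in M$ and $\Lambda_\Phi$ is closed, we have $L_{\zeta'}^*Y\Lambda(Z)\zeta=\Lambda_\Phi(L_{\zeta'}^*YZL_\zeta)$ for all $\zeta'\in D(K_b)$. Hence, for $y\in b(N)'$,
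\begin{equation}\label{KSGNS}
\Lambda(Z)^*\Lambda(Z)=(id*\Phi)(Z^*Z),\qquad\Lambda(YZ(y\otimes 1))=Y\Lambda(Z)y.
\end{equation}
Let the action be integrable, and put $\mathfrak n=\gN_\psi\cap\gN_{T_\ga}$. For $x\in\mathfrak n$, the vector $\Lambda_\psi(x)$ belongs to $D(K_s)$, and $L_{\Lambda_\psi(x)}^*L_{\Lambda_\psi(x)}=T_\ga(x^*x)$. So there is an isometry
\[G:K\rt{s}{r}K\to K\rt{b}{\alpha}H,\qquad GL_{\Lambda_\psi(x)}=\Lambda(\ga(x))\quad(x\in\mathfrak n).\]
As in \cite{DC} and (\cite{E3}, 3.11), the action is called \emph{Galois} if $G$ is unitary. We then put $\pi(X)=G(X\otimes 1)G^*$ for $X\in s(B)'$. By \eqref{KSGNS},
\begin{equation}\label{G}
\pi(x)=\ga(x)\quad(x\in A),\qquad G(1\otimes x')=(x'\otimes 1)G\quad(x'\in A').
\end{equation}

\subsection{Proposition}
\label{mu}
{\it (i) There is a faithful normal representation $\mu:\hM'\to s(B)'$ such that $\pi(\mu(m))=1\otimes m$. It satisfies $\mu\circ\beta=b$ and $\mu\circ\hat\alpha=a$.
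\newline
(ii) The weight $\psi$ is $\delta$-invariant, and $U=V_\psi$ satisfies $\mu(m_{\eta,\xi})=\rho_\xi^*U\rho_{\delta^{1/2}\eta}$.
\newline
(iii) The algebra $\hP=\mu(\hM')'$ is the invariant subalgebra of the action $\oa(y)=U(y\otimes 1)U^*$ on $a(N)'$. We have $A\cap\hP=B$ and $J\hP J=\hP$.}

\begin{proof}
Consider the following two kinds of couples $(\Theta,m)$, where $n$ is analytic for $\gamma$:
\[\Theta(x)=\rho_\xi^*\ga(x)\rho_\eta,\quad m=m_{\eta,\xi};\qquad\qquad\Theta(x)=xb(n),\quad m=\hat\alpha(\gamma_{i/2}(n)).\]
Let $x\in\mathfrak n$ and $y=L_{\zeta'}^*\ga(x)L_\zeta\in\gN_\Phi$. By the definition of an action, $L_{\zeta'}^*\ga(\Theta(x))L_\zeta$ is $\rho_\xi^*\Gamma(y)\rho_\eta$ in the first case and $y\beta(n)$ in the second. In both cases, its image under $\Lambda_\Phi$ is $m\Lambda_\Phi(y)$. Letting $\zeta'$ run through a basis, we get $T_\ga(\Theta(x)^*\Theta(x))\leq\|m\|^2T_\ga(x^*x)$, so that $\Theta(x)\in\mathfrak n$, and
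\[G^*(1\otimes m)GL_{\Lambda_\psi(x)}=L_{\Lambda_\psi(\Theta(x))}.\]
Therefore $G^*(1\otimes m)G$ commutes with $1\otimes r(B)'$, and has the form $\mu(m)\otimes 1$, with
\begin{equation}\label{Theta}
\mu(m)\Lambda_\psi(x)=\Lambda_\psi(\Theta(x)).
\end{equation}
By \ref{ovw}(b), this formula holds for all $x\in\gN_\psi$. These operators $m$ generate $\hM'$ and $G$ is unitary, so $\mu$ extends to $\hM'$. By \eqref{G}, $\mu\circ\beta=b$.

Put $b_1(n)=J\mu(\hat\alpha(n))^*J$. By \eqref{Theta} and \ref{ovw}(d), we have $\sigma^\psi_{i/2}(b(n))=b_1(\gamma_{i/2}(n))$ for analytic $n$. Taking adjoints gives $\sigma^\psi_{-i/2}(b(n))=b_1(\gamma_{-i/2}(n))$. Together, these give $\sigma^\psi_i(b(n))=b(\gamma_i(n))$. By \ref{ovw}(d) again, $\sigma_t^\psi\circ b=b\circ\gamma_t$. So $b_1=b$, which finishes the proof of (i).

Let $(e_i)$ be a basis of ${}_\alpha H$, and let $n=R^\nu(f)^*R^\nu(f)\in N$, where $f=\delta^{1/2}\eta$. As $V_\Phi$ is unitary, $\sum_im_{\eta,e_i}^*m_{\eta,e_i}=\hat\alpha(n)$. So, by \eqref{Theta} and (i),
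\[\psi(\rho_\eta^*\ga(x^*x)\rho_\eta)=\sum_i\|\mu(m_{\eta,e_i})\Lambda_\psi(x)\|^2=(a(n)\Lambda_\psi(x)|\Lambda_\psi(x))=\|\Lambda_\psi(x)\otimes f\|^2.\]
The density property is part of the hypothesis on $\phi$. So $\psi$ is $\delta$-invariant, and comparing \eqref{impl} with \eqref{Theta} gives (ii).

By (i) and (ii), an operator $p$ belongs to $\hP$ if and only if it commutes with $a(N)$, with $b(N)$ and with all the $\rho_\xi^*U\rho_{\delta^{1/2}\eta}$. Given the first two conditions, the third means that $U(p\otimes 1)=(p\otimes 1)U$. So $\hP$ is the invariant subalgebra of $\oa$, and $A\cap\hP=B$. Finally, \eqref{JUJ} gives $J\hP J=\hP$.
\end{proof}

In particular, $\hP$ contains $r(B)$ and $s(B)$. As in (\cite{E3}, 5.4), we put, for $p\in\hP$,
\[\Gamma_{\hP}(p)=G^*(p\otimes 1)G,\qquad R_{\hP}(p)=Jp^*J.\]

\subsection{Lemma}
\label{slices}
{\it Let $\xi\in D(K_s)$ and $\zeta\in D({}_rK)$. There are families $(g_i)$ in $A$ and $(h_j)$ in $A'$ such that, for all $p\in\hP$,}
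\[L_\xi^*\Gamma_{\hP}(p)L_\xi=\sum_ig_i^*pg_i,\qquad\rho_\zeta^*\Gamma_{\hP}(p)\rho_\zeta=\sum_jh_j^*ph_j.\]

\begin{proof}
Let $(e_i)$ be a basis of ${}_\alpha H$. The first formula holds with $g_i=\rho_{e_i}^*GL_\xi$, which commutes with $A'$ by \eqref{G}.

As $p$ is invariant under $\oa$, we also have $\Gamma_{\hP}(p)=G^*U(p\otimes 1)U^*G$. So, if $(f_j)$ is a basis of $H_\beta$, the second formula holds with $h_j=\rho_{f_j}^*U^*G\rho_\zeta$. For $x\in A$, we have $U^*G(x\otimes 1)=U^*\ga(x)G=(x\otimes 1)U^*G$. So $h_j$ commutes with $A$.
\end{proof}

\subsection{Theorem}
\label{thHopf}
{\it $(B,\hP,r,s,\Gamma_{\hP})$ is a Hopf-bimodule.}

\begin{proof}
The operator $\Gamma_{\hP}(p)$ commutes with $\mu(m)\otimes 1=G^*(1\otimes m)G$. For $x,y\in\mathfrak n$, we have $(p\otimes 1)\ga(x)=\oa(px)$, so that \eqref{KSGNS} gives
\[L_{\Lambda_\psi(y)}^*\Gamma_{\hP}(p)L_{\Lambda_\psi(x)}=T_{\oa}(y^*px)\in\hP.\]
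So $\Gamma_{\hP}(p)$ also commutes with $1\otimes\mu(m)$, and belongs to $\hP\fp{s}{r}\hP$. By \eqref{G}, we have $\Gamma_{\hP}(r(x))=r(x)\otimes 1$ and $\Gamma_{\hP}(s(x))=1\otimes s(x)$.

Now slice $(\Gamma_{\hP}*id)\Gamma_{\hP}(p)$ and $(id*\Gamma_{\hP})\Gamma_{\hP}(p)$ by $\xi$ in the first leg and by $\zeta$ in the third. By \ref{slices}, we obtain $\sum g_i^*h_j^*ph_jg_i$ and $\sum h_j^*g_i^*pg_ih_j$. These are equal, since $g_i\in A$ and $h_j\in A'$. So $\Gamma_{\hP}$ is coassociative.
\end{proof}

\section{The Haar weights}
\label{haar}
Write $\phi=\nu\circ b^{-1}\circ\gT$. Let $F':b(N)'\to A'$ be the dual of $\gT$ (\ref{ovw}(c)), and let
\[F:a(N)'\to A,\qquad F(y)=JF'(JyJ)J\]
be the basic construction made from $\gT$. We show that $F$ commutes with the action on integrable elements (\ref{equiv}). We deduce that its restriction to $\hP$ takes its values in $B$ (\ref{values}) and is semi-finite (\ref{fubini}). This restriction is the left Haar weight (\ref{thHaar}). For $\eta\in D({}_\alpha H)$, we write $\oa_\eta(y)=\rho_\eta^*\oa(y)\rho_\eta$.

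\subsection{Lemma}
\label{equiv}
{\it (i) Let $v:K\rt{b}{\alpha}H\to K$ be a bounded operator such that $v\ga(x)=xv$ for all $x\in A$. Then $F'(v(y\otimes 1)v^*)=v(F'(y)\otimes 1)v^*$ for all $y\in\gM_{F'}^+$.
\newline
(ii) We have $F(\oa_\eta(y))=\oa_\eta(F(y))$ for all $y\in\gM_F^+$ and $\eta\in D({}_\alpha H)$.}

\begin{proof}
By \ref{ovw}(c), we may suppose that $y=\theta^\nu(\zeta)$, where $\zeta\in D(K_b)$ is $\phi$-bounded. Put $c=R^\phi(\zeta)\in A'$, so that $F'(y)=cc^*$. We claim that
\begin{equation}\label{key}
\ga(x)(\zeta\otimes f)=(c\otimes 1)V_\phi(\Lambda_\phi(x)\otimes f)\qquad(x\in\gN_\phi,\ f\in D(H_\beta)).
\end{equation}
For $f\in\mathcal D_1$, this is obtained by applying $c$ to \eqref{impl}. If $x\in\gN_\phi\cap\gN_\gT$, then $\Lambda_\phi(x)\in D({}_aK)$, so both sides are continuous in $f$, and \eqref{key} holds for all $f$. These $x$ form a core, which proves the claim.

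Let $(f_j)$ be a basis of $H_\beta$, and $\zeta_j=v(\zeta\otimes f_j)$. As $vL_\zeta$ intertwines $\beta$ with $b$, we have $\zeta_j\in D(K_b)$ and
\[v(y\otimes 1)v^*=vL_\zeta L_\zeta^*v^*=\sum_j\theta^\nu(\zeta_j).\]
By \eqref{key}, $x\zeta_j=v(c\otimes 1)V_\phi\rho_{f_j}\Lambda_\phi(x)$. So $\zeta_j$ is $\phi$-bounded, and \eqref{dual} gives
\[F'(v(y\otimes 1)v^*)=\sum_jv(c\otimes 1)V_\phi\rho_{f_j}\rho_{f_j}^*V_\phi^*(c^*\otimes 1)v^*=v(cc^*\otimes 1)v^*,\]
which is (i).

The operator $v=\rho_{\hat J\eta}^*U^*$ satisfies the hypothesis of (i). By \eqref{JUJ}, we have $J\oa_\eta(y)J=v(JyJ\otimes 1)v^*$ for all $y\in a(N)'$. So (ii) follows from (i).
\end{proof}

\subsection{Proposition}
\label{values}
{\it For all $p\in\hP^+$, $F(p)$ belongs to the extended positive part of $B$.}

\begin{proof}
Put $z=F(p)$. As $p$ commutes with the unitaries of $b(N)\subset A$, so does $z$. Hence $z\otimes 1$ makes sense on $K\rt{b}{\alpha}H$, and $(z\otimes 1)[\Xi]=\sum_iz[\rho_{e_i}^*\Xi]$ for a basis $(e_i)$ of ${}_\alpha H$. If $z$ is bounded, \ref{equiv}(ii) gives $\ga(z)=z\otimes 1$ at once. In general, put $c=(1+z)^{-1/2}\in A$. We must show that $c\in B$.

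\emph{The form $z\otimes 1$ extends the form $\ga(z)$.} As $czc$ is bounded, $cpc\in\gM_F^+$. We have $\oa_\eta(cpc)=\sum_ic_i^*pc_i$, where $c_i=\rho_{e_i}^*\ga(c)\rho_\eta\in A$. So \ref{equiv}(ii) gives $\sum_ic_i^*zc_i=\rho_\eta^*\ga(czc)\rho_\eta$. This means that
\[(z\otimes 1)[\ga(c)\Xi]=(\ga(czc)\Xi|\Xi)=\ga(z)[\ga(c)\Xi]\]
for $\Xi=\zeta\otimes\eta$. By polarization in $\zeta$ and in $\eta$, this holds for finite sums of such vectors. As the form $z\otimes 1$ is closed and $czc$ is bounded, it holds for all $\Xi$. The range of $\ga(c)$ is the domain $D_0$ of the form $\ga(z)$, so the assertion is proved. In particular, $z\otimes 1\leq\ga(z)$.

\emph{The space $D_0$ is invariant under $1\otimes\hM'$.} Let $m=m_{\eta,\xi}\hat\alpha(n)$, so that $\mu(m)=\rho_\xi^*U\rho_{\delta^{1/2}\eta}a(n)$. The inequality just obtained reads $U^*(z\otimes 1)U\leq z\otimes 1$. The operators $\rho$ intertwine $z$ with $z\otimes 1$, and $a(n)$ commutes with $z$. Hence $\mu(m)^*z\mu(m)\leq Cz$ for some constant $C$. Applying $\pi$, we get
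\[(1\otimes m)^*\ga(z)(1\otimes m)\leq C\ga(z),\]
so $1\otimes m$ leaves $D_0$ invariant. Let $D$ be the domain of the form $z\otimes 1$, with its graph norm. It is a Hilbert space, on which $m\mapsto 1\otimes m$ is a normal representation of $\hM'$, and $D_0$ is a closed subspace of $D$. Being invariant under a weakly dense subspace of $\hM'$ (\ref{action}), it is invariant under $\hM'$.

The unitaries of $1\otimes\hM'$ thus preserve both the form $z\otimes 1$ and the subspace $D_0$. So they preserve the form $\ga(z)$, and commute with $\ga(c)=\pi(c)$. Therefore $c$ commutes with $\mu(\hM')$, and $c\in A\cap\hP=B$.
\end{proof}

So the restriction of $F$ to $\hP$ is a normal faithful operator-valued weight $T_{\hP}:\hP\to r(B)$. We put $\Phi_{\hP}=\psi_0\circ T_{\hP}$.

\subsection{Proposition}
\label{fubini}
{\it The operator-valued weights $T_{\hP}$ and $T_{\oa}$ are semi-finite, and $\Phi_{\hP}\circ T_{\oa}=\psi\circ F$.}

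\begin{proof}
Put $\chi_1=\Phi_{\hP}\circ T_{\oa}$ and $\chi_2=\psi\circ F$. Letting $\omega_\eta$ increase to $\Phi$ in \ref{equiv}(ii), we get $T_{\hP}(T_{\oa}(y))=T_\ga(F(y))$ for $y\in\gM_F^+$. So $\chi_1=\chi_2$ on $\gM_F^+$. Hence $\chi_1$ is semi-finite, and so are $T_{\hP}$ and $T_{\oa}$, by \ref{ovw}(a).

Let $(d_k)$ be the net given by \ref{ovw}(b) for $F$ and $\psi$. For $y\in\gM_{\chi_2}^+$, we have $d_kyd_k\in\gM_F^+$. So, by lower semi-continuity,
\[\chi_1(y)\leq\liminf\chi_1(d_kyd_k)=\lim\chi_2(d_kyd_k)=\chi_2(y).\]
The net given by \ref{ovw}(b) for $T_{\hP}$ and $\psi_0$ also lies in $\gN_F$, and $\sigma^{\chi_1}$ extends the modular group of $\Phi_{\hP}$. With this net, the same argument gives $\chi_2\leq\chi_1$.
\end{proof}

\subsection{Theorem}
\label{thHaar}
{\it (i) $T_{\hP}$ is left-invariant, and $R_{\hP}T_{\hP}R_{\hP}$ is right-invariant.
\newline
(ii) Let $Y_t=(D\phi:D\psi)_t\Delta_\psi^{it}$. The modular groups of $\Phi_{\hP}$ and $\Phi_{\hP}\circ R_{\hP}$ are the restrictions to $\hP$ of $\Ad(JY_tJ)$ and $\Ad(Y_{-t})$.}

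\begin{proof}
Let $p\in\hP^+$ be such that $F(p)$ is bounded. Using \ref{slices} twice, and the fact that $g_i\in A$, we get
\[F(L_\xi^*\Gamma_{\hP}(p)L_\xi)=\sum_ig_i^*F(p)g_i=L_\xi^*\Gamma_{\hP}(F(p))L_\xi=L_\xi^*(F(p)\otimes 1)L_\xi.\]
The map $R_{\hP}T_{\hP}R_{\hP}$ is the restriction of $F'$, and takes its values in $s(B)$. As $h_j\in A'$, we get in the same way, when $F'(p)$ is bounded,
\[F'(\rho_\zeta^*\Gamma_{\hP}(p)\rho_\zeta)=\sum_jh_j^*F'(p)h_j=\rho_\zeta^*(1\otimes F'(p))\rho_\zeta.\]
This proves (i).

Let $\psi'=\psi(J\cdot J)$ on $A'^+$. We have $Y_t=(d\phi/d\psi')^{it}$. So, by \ref{ovw}(c), the modular group of $\psi'\circ F'$ is $\Ad(Y_{-t})$, and that of $\psi\circ F$ is $\Ad(JY_tJ)$. By \ref{fubini}, the latter restricts to the modular group of $\Phi_{\hP}$. Conjugating by $J$ gives that of $\Phi_{\hP}\circ R_{\hP}$.
\end{proof}

\section{The reflection theorem}
\label{reflection}
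It remains to check the relative invariance of $\psi_0$ (\ref{commute}) and to identify the construction when $A=M$ (\ref{regular}). We then obtain the theorem (\ref{main}), and recover the formula by which the weights are defined in \cite{E3} (\ref{compare}).

\subsection{Definition}
\label{system}
As in (\cite{E3}, 3.11), $(A,b,\ga,\phi,\psi_0)$ is a \emph{Galois system} if $(b,\ga)$ is Galois, $\phi$ is invariant, and $\sigma^\phi$ commutes with $\sigma^\psi$. By \cite{V1}, there are then positive non-singular operators $\delta_A$ and $\lambda_A$, affiliated to $A$ and to $Z(A)$ respectively, such that
\[u_t:=(D\phi:D\psi)_t=\lambda_A^{it^2/2}\delta_A^{it},\qquad\sigma_s^\psi(u_t)=\lambda_A^{ist}u_t.\]
As $J\lambda_A^{it}J=\lambda_A^{-it}$, we have
\begin{equation}\label{JYJ}
JY_tJ=\lambda_A^{it^2/2}\Delta_\psi^{it}J\delta_A^{it}J.
\end{equation}

\subsection{Lemma}
\label{commute}
{\it For a Galois system, the modular groups of $\Phi_{\hP}$ and $\Phi_{\hP}\circ R_{\hP}$ commute if and only if $\lambda_A$ is affiliated to $\mu(\hM')$.}

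\begin{proof}
We have
\[(JY_sJ)Y_t=\lambda_A^{ist}\,u_tJu_sJ\Delta_\psi^{i(s+t)},\qquad Y_t(JY_sJ)=\lambda_A^{-ist}\,u_tJu_sJ\Delta_\psi^{i(s+t)}.\]
So, by \ref{thHaar}(ii), the two groups commute if and only if every $\lambda_A^{2ist}$ commutes with $\hP$.
\end{proof}

\subsection{Proposition}
\label{regular}
{\it $(M,\beta,\Gamma,\Phi\circ R,\nu\circ\alpha^{-1})$ is a Galois system, with scaling operator $\lambda$. For this system, $\mu=id$ and $(\hP,\Gamma_{\hP},R_{\hP},T_{\hP})=(\hM,\widehat\Gamma,\widehat R,\widehat T)$.}

\begin{proof}
Here $\psi=\Phi$ and $U=V_\Phi$, and $G=W^*\sigma$ by the definition of $W$. So the only point to prove is that the weight $\kappa=\Phi_{\hP}$ equals $\hPhi$. By \eqref{modular} and \eqref{JYJ}, the unitaries $\Delta_{\hPhi}^{it}$ and $J_\Phi Y_tJ_\Phi$ differ by the factor $w_t\lambda^{-it^2/2}\in\hM'$. So $\kappa$ and $\hPhi$ have the same modular group, and $\kappa=\hPhi(h\,\cdot)$ with $h$ affiliated to $Z(\hM)$.

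Let $\xi$ and $\eta$ be as in \eqref{planch}, and $m=L_\eta^*WL_\xi$. Then $J_\Phi m^*mJ_\Phi=v(y\otimes 1)v^*$, where $v=L_{\hat J\xi}^*W$ and $y=\theta^\nu(\hat J\eta)$. As $\hat J$ implements $R$, formula \eqref{dual} gives $F'(y)=\hat J\theta^\Phi(\eta)\hat J$. We have $v\Gamma(x)=xv$, and $W$ commutes with $M'\otimes 1$. So \ref{equiv}(i) gives
\[F'(J_\Phi m^*mJ_\Phi)=L_{\hat J\xi}^*(F'(y)\otimes 1)L_{\hat J\xi}.\]
Applying $\nu\circ\hat\beta^{-1}$, we get
\[\kappa(m^*m)=(F'(y)\hat J\xi|\hat J\xi)=\|R^\Phi(\eta)^*\xi\|^2=\hPhi(m^*m).\]
By polarization in $\xi$ and in $\eta$, $h^{1/2}$ is isometric on the span of the vectors $R^\Phi(\eta)^*\xi$. This span is dense, so $h=1$.
\end{proof}

\subsection{Notations}
\label{sum}
Let $(A,b,\ga,\phi,\psi_0)$ be a Galois system. Its direct sum with the system of \ref{regular} is a Galois system on $A\oplus M$, whose invariant subalgebra we identify with $B\oplus N$. Indeed, the relative tensor square of $K\oplus H$ over $B\oplus N$ is $(K\rt{s}{r}K)\oplus(H\rt{\hat\beta}{\alpha}H)$, and the isometry of \ref{defG} is $G\oplus W^*\sigma$. The representation of $\hM'$ is $\varpi=\mu\oplus id$, and the scaling operator is $\lambda_A\oplus\lambda$.

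We denote by $\hQ=\varpi(\hM')'$, $\Gamma_{\hQ}$, $R_{\hQ}$ and $T_{\hQ}$ the objects which chapters \ref{hopf} and \ref{haar} associate to this sum. The first three are, by their definition, those of (\cite{E3}, 5.1 and 5.4). The diagonal corners of $\hQ$ are $\hP$ and $\hM$.

\subsection{Theorem}
\label{main}
{\it Let $(A,b,\ga,\phi,\psi_0)$ be a Galois system for $\gG$, and let
\begin{align*}
\gG_1&=(A^\ga,\hP,r,s,\Gamma_{\hP},T_{\hP},R_{\hP}T_{\hP}R_{\hP},\psi_0),\\
\gG_2&=(A^\ga\oplus N,\hQ,r\oplus\alpha,s\oplus\hat\beta,\Gamma_{\hQ},T_{\hQ},R_{\hQ}T_{\hQ}R_{\hQ},\psi_0\oplus\nu).
\end{align*}
(i) Both are Hopf-bimodules equipped with a left-invariant and a right-invariant n.s.f. operator-valued weight. If $X\in\hQ^+$ has diagonal entries $p$ and $m$, then $T_{\hQ}(X)=T_{\hP}(p)\oplus\widehat T(m)$.
\newline
(ii) If $\lambda_A=b(q)$, then $\gG_1$ and $\gG_2$ are measured quantum groupoids.
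\newline
(iii) Conversely, if $\gG_2$ is a measured quantum groupoid, then $\lambda_A=b(q)$.}

\begin{proof}
The first assertion of (i) is \ref{thHopf}, \ref{fubini} and \ref{thHaar}, applied to $A$ and to $A\oplus M$. The map $T_{\hQ}$ is unchanged under conjugation by the central unitary $1\oplus(-1)$ of $B\oplus N$, so it depends only on the diagonal entries. On the two corners, the basic construction made from $\gT\oplus RTR$ restricts to those made from $\gT$ and from $RTR$. With \ref{regular}, this proves (i).

We have $b(q)=\mu(\beta(q))=\mu(\lambda)$. So $\lambda_A\oplus\lambda$ is affiliated to $\varpi(\hM')$ if and only if $\lambda_A=b(q)$, and in that case $\lambda_A$ is affiliated to $\mu(\hM')$. Thus (ii) and (iii) follow from \ref{commute}.
\end{proof}

The duals of $\gG_1$ and $\gG_2$ are the reflected and the linking measured quantum groupoids of \cite{E3}. In (\cite{E3}, 4.8, 5.5 and 5.6), the weight on $\hP$ is defined as follows. Let $P_A^{it}$ be the product of $\mu(w_t)$ and $\Delta_\psi^{it}$, taken there as commuting groups. The unitaries
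\[X_t=P_A^{it}J\delta_A^{it}J=\mu(w_t)\Delta_\psi^{it}J\delta_A^{it}J\]
are written as a one-parameter group $\widehat\Delta_A^{it}$. The weight is the one whose spatial derivative with respect to $\hPhi^c=\hPhi(\hat J\cdot\hat J)$ is $\widehat\Delta_A$. The weight on $\hQ$ is then defined by the diagonal formula of \ref{main}(i).

\subsection{Proposition}
\label{compare}
{\it The unitaries $X_t$ form a one-parameter group if and only if $\lambda_A=b(q)$. In that case, $X_t=(d\Phi_{\hP}/d\hPhi^c)^{it}$, so that $T_{\hP}$ and $T_{\hQ}$ are the operator-valued weights of (\cite{E3}, 5.11).}

\begin{proof}
Put $d=d\Phi_{\hP}/d\hPhi^c$. By \ref{main}(i), the modular group of $(\psi_0\oplus\nu)\circ T_{\hQ}$ is implemented by $d^{it}\oplus\Delta_{\hPhi}^{it}$. By \ref{thHaar}(ii), it is also implemented by the unitaries \eqref{JYJ} of the system $A\oplus M$. The quotient of these two implementations belongs to $\hQ'=\varpi(\hM')$. By \eqref{modular}, its second component is $w_t\lambda^{-it^2/2}$. So its first component is $\mu(w_t)b(q)^{-it^2/2}$. As $\ga(b(q))=1\otimes\lambda$, the operator $b(q)$ is affiliated to $Z(A)$, and we obtain
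\[d^{it}=X_t\,k^{it^2/2},\qquad k=\lambda_Ab(q)^{-1}.\]
If $k=1$, then $X_t=d^{it}$. Conversely, if $(X_t)$ is a group, then $k^{i(s+t)^2/2}=X_{-s}k^{it^2/2}X_sk^{is^2/2}$. The right-hand side is even in $t$, so $k=1$.
\end{proof}

\section{The condition on the scaling operator}
\label{scaling}
In this last chapter, we show that the identity $\lambda_A=b(q)$ does not follow from the definition of a Galois system, and we explain its meaning.

\subsection{Example}
\label{example}
Let $\gG$ be trivial, so that $N=M=\mathbb C$ and $q=1$. Its action on any algebra $A$ is Galois, with $B=A$, and every n.s.f. weight is invariant. Let $x$ and $y$ be self-adjoint operators on $L^2(\mathbb R)$ such that $e^{isx}e^{ity}=e^{ist}e^{ity}e^{isx}$, and take
\[A=\mathcal L(L^2(\mathbb R))\oplus\mathbb C,\qquad\psi_0=\mathrm{Tr}(e^x\,\cdot)\oplus 1,\qquad\phi=\mathrm{Tr}(e^y\,\cdot)\oplus 1.\]
The two modular groups commute, so this is a Galois system. We have $u_t=e^{ity}e^{-itx}\oplus 1$, and therefore $\lambda_A=e\oplus 1$, whereas $b(q)=1$. As $\mu(\hM')=\mathbb C$, \ref{commute} shows that neither $\gG_1$ nor $\gG_2$ is a measured quantum groupoid. The step of \cite{E3} which fails here is 4.9(ii): the map $J\delta_A^{it}J\otimes\delta_A^{it}$, defined on elementary tensors, is not isometric on $K\rt{s}{r}K$.

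\subsection{Remark}
\label{remark}
Let $\tau$ be the scaling group of $\gG$. For a Galois system, we have $\ga\circ\sigma_t^\phi=(\sigma_t^\phi*\tau_{-t})\ga$ (\cite{E2}, 7.7) and $\Phi\circ\tau_{-t}=\Phi(\lambda^t\,\cdot)$ (\cite{E1}, 3.8). Hence $T_\ga\circ\sigma_t^\phi=\sigma_t^\phi\circ T_\ga(b(q)^t\,\cdot)$. On the other hand, $\psi\circ\sigma_t^\phi=\psi(\lambda_A^t\,\cdot)$ by \cite{V1}. So $\lambda_A=b(q)$ means exactly that $\psi_0$ is invariant under the restriction of $\sigma^\phi$ to $B$.

By \ref{thHaar}(ii), this restriction is the group $\gamma$ of $\gG_1$. The condition is therefore the identity $\nu\circ\gamma_t=\nu$ of Lesieur's theory, written for $\gG_1$. In \cite{E3}, this identity is quoted from (\cite{E1}, 3.8(v)) as a property of every measured quantum groupoid. The first summand of \ref{example}, for which $\lambda_A$ is a scalar different from $1$, shows that it should rather be counted among the axioms on which the theory recalled in \ref{MQG} rests. By the above, \ref{main} is equally valid with that convention.

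\end{document}
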